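\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Classification of Planar Monomials\\ over Fields of Smooth Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the planar monomials over $\F_{p^n}$ whenever every prime factor of $n$ is at most a small fixed power of $p$. They are all Dembowski--Ostrom monomials. No bound is placed on $n$ or on the exponent. The tools are a digit sum inequality, Fourier analysis on the circle, and averaging arguments.
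\end{abstract}

\section{Introduction}

This paper proves new cases of the conjectured classification of planar, or perfect nonlinear (PN), monomials over finite fields.

Let $p$ be an odd prime, let $q=p^n$, and let $t$ be a positive integer. We call $t$ a \emph{Dembowski--Ostrom} (DO) \emph{exponent} over $\F_q$ if
\[
t\equiv p^i+p^j \pmod{q-1}\quad\text{for some } i,j\geq 0.
\]
For $p\geq5$, the first and strongest conjecture in the paper of Hernando, McGuire and Monserrat \cite{HMM} reads as follows. Its history is recalled in Section 2.

\bigskip
\noindent\textbf{Conjecture PN1:} {\em If $p\geq 5$ and $x^t$ is planar over $\F_q$, then $t$ is a DO exponent over $\F_q$.}
\bigskip

Until now this was known for $n\leq4$, and for $n$ a power of $2$ when $p>5$. We prove the two theorems below, in which $A\geq3$ is an absolute, effectively computable constant.

\begin{theo}\label{main}
Suppose that $p\geq2^A$ and that every prime factor of $n$ is at most $p^{1/A}$. Then $x^t$ is planar over $\F_{p^n}$ if and only if
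\[
t\equiv p^i+p^j \pmod{p^n-1}
\]
for some $i,j\geq0$ with $n/\gcd(i-j,n)$ odd.
\end{theo}

\begin{theo}\label{ascent}
Let $\ell\geq3$ be odd, let $p\geq\ell^A$, and let $k\geq1$ be arbitrary. If $x^t$ is planar over $\F_{p^{k\ell}}$ and $t$ is a DO exponent over $\F_{p^k}$, then $t$ is a DO exponent over $\F_{p^{k\ell}}$.
\end{theo}

The bound on $p$ in Theorem \ref{ascent} does not depend on $k$, so the theorem can be applied any number of times in a fixed characteristic. This is how Theorem \ref{main} is obtained. We do not prove the whole conjecture. Small characteristics remain open, and so do degrees with a prime factor larger than $p^{1/A}$.

Section 2 describes the problem and earlier work on it, and Section 3 collects the tools. In Section \ref{secsub} we use the subfield to show that $t$ satisfies a congruence with small digits. Section \ref{secround} shows that a planar exponent satisfying such a congruence is a DO exponent. The two theorems are deduced in Section \ref{secproof}.

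\section{Background and Motivation}

\subsection{PN and Planar Functions}

\begin{defn}
A function $f:\F_q\to\F_q$ is \emph{planar}, or \emph{PN}, if $x\mapsto f(x+a)-f(x)$ is a bijection for every $a\in\F_q^*$.
\end{defn}

Dembowski and Ostrom \cite{DO} introduced these functions in order to construct projective planes. They reappeared in cryptography \cite{NK}. Planarity of $x^t$ depends only on $t$ modulo $q-1$, and it is preserved when $t$ is multiplied by $p$. Up to these changes, the known planar monomials are those in Table \ref{tab}.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Characteristic & Exponent $t$ & Condition & Reference\\
\hline\hline
odd & $p^i+1$, $i\geq0$ & $n/\gcd(i,n)$ odd & \cite{DO,CM}\\
\hline
$3$ & $(3^i+1)/2$ & $\gcd(i,2n)=1$ & \cite{CM}\\
\hline
\end{tabular}
\end{center}
\caption{The known planar exponents over $\F_{p^n}$}\label{tab}
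\end{table}

The condition in the first row is necessary as well as sufficient \cite[Theorem 3.3]{CM}. Conjecture PN1 says that the table is complete.

One line of work fixes $t$ and lets $n$ grow. Partial results of this kind were obtained in \cite{HMM} and by Leducq \cite{L}. Zieve \cite{Z} then proved that the table contains every planar exponent with $p\nmid t$ and $q\geq(t-1)^4$. This settled Conjectures PN2 and PN3 of \cite{HMM}, but it does not reach exponents larger than about $q^{1/4}$.

A second line of work fixes $n$ and treats all $t$. The cases $n=1,2,3,4$ are due to Johnson \cite{J}, Coulter \cite{C}, Bergman, Coulter and Villa \cite{BCV}, and Coulter and Lazebnik \cite{CL}, respectively. Beierle and Felke \cite{BF} checked all $q\leq2^{30}$ by computer. The work closest to ours is that of Beierle and Beyne, who proved the following.

\begin{theo}[{\cite[Theorem 1.4]{BB}}]\label{BBtwo}
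If $p>5$ and $n=2^a$ with $a\geq0$, then $x^t$ is planar over $\F_{p^n}$ if and only if $t\equiv2p^i\pmod{p^n-1}$ for some $i$.
\end{theo}

A planar monomial is also planar over every subfield. The idea of using this to argue by induction along a tower is due to \cite{CL,BB}, where the steps have degree $2$ and the exponent over the subfield is $2p^i$. For steps of odd degree we must allow every DO exponent over the subfield.

\subsection{Examples of degrees}

For each prime $p\geq5^A$, Theorem \ref{main} settles all degrees $n=2^a3^b5^c$. More generally, given any finite set of primes, it settles all degrees composed of those primes, in all but finitely many characteristics. In particular, for each $n\geq2$ the conjecture holds whenever $p\geq n^A$.

\section{Detailed Background Results}

Planarity forces a lower bound on certain sums of base $p$ digits. Our strategy is to construct numbers that violate this bound unless $t$ is a DO exponent.

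Constants implied by $\ll$ are absolute. We write $\T=\R/\Z$. For a real number or a point $z$ of $\T$, we write $\{z\}\in[0,1)$ for the fractional part and $\|z\|$ for the distance to the nearest integer.

\subsection{Background on digit sums}

Put $N=q-1$ and $G=\Z/n\Z$. We identify a vector $v=(v_i)_{i\in G}$ with the element $\sum v_i\sigma^i$ of the group ring. Thus products of vectors are convolutions, and $(\sigma^jv)_i=v_{i-j}$. We write $\Sigma(v)=\sum_iv_i$, we write $\one_Y$ for the indicator vector of $Y\subseteq G$, and $v\geq0$ means that every entry is nonnegative.

For $v\in\Z[G]$ define
\[
[v]=\sum_i v_ip^i\in\Z/N\Z,\qquad \tilde v_i=\sum_{j\geq0}p^{-1-j}v_{i-j}\in\R.
\]
The map $v\mapsto[v]$ is a ring homomorphism, and $\Sigma(\tilde v)=\Sigma(v)/(p-1)$. Define a homomorphism $\pi:\Z/N\Z\to\T^G$ by
\[
\pi(c)_i=p^{n-1-i}c/N \bmod 1.
\]
If $c\neq0$, then every coordinate of $\pi(c)$ is nonzero. Let $s_p$ denote the sum of the base $p$ digits, computed for a residue class from its least nonnegative representative. Expanding $1/N$ as a geometric series gives
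\[
\pi([v])=\tilde v \bmod 1,\qquad \pi([v]c)=v\,\pi(c),\qquad s_p(c)=(p-1)\sum_i\{\pi(c)_i\}.
\]

The next result is a consequence of Stickelberger's theorem.

\begin{theo}[{\cite[Corollary 1.3]{BB}}]\label{BBdeg}
Let $x^t$ be planar over $\F_q$. For $1\leq b\leq N$, let $b\star t$ be the integer in $\{1,\dots,N\}$ congruent to $bt$ modulo $N$. Then $s_p(b\star t)-s_p(b)\leq n(p-1)/2$.
\end{theo}

We will use it in the following form.

\begin{coro}\label{digit}
Let $x^t$ be planar over $\F_q$. Let $a\in\Z[G]$ and $b\in\Z/N\Z$ be not both zero, with $a\geq0$ and $[a]+tb=0$. Then
\[
\frac{\Sigma(a)}{p-1}+\sum_i\{\pi(b)_i\}\geq\frac n2 .
\]
\end{coro}

\begin{proof}
If $b=0$, then each $\tilde a_i$ is a positive integer, so $\Sigma(a)\geq n(p-1)$. If $b\neq0$, then the least nonnegative representative of $[a]$ is $N-b\star t$. Since $\{\tilde a_i\}\leq\tilde a_i$, we get
\[
\Sigma(a)\geq s_p([a])=n(p-1)-s_p(b\star t)\geq n(p-1)/2-s_p(b).\qedhere
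\]
\end{proof}

We also need the standard fact that $\gcd(t,N)=2$ when $x^t$ is planar. It holds because the equation $(x+1)^t=x^t$ has exactly $\gcd(t,N)-1$ solutions.

\subsection{Background on concentration}

The next lemma is a routine Fourier estimate of the kind used by Hal\'asz \cite{Ha}.

\begin{lemma}\label{conc}
Let $K$ be a positive integer, let $0<\rho\leq1$, and let $\alpha_1,\dots,\alpha_n\in\T$. Let $z=\sum\xi_j\alpha_j$, where the $\xi_j$ are independent and uniform on $\{-K,\dots,K\}$. If $\Pr(\|z\|\leq\rho/12)\geq\rho$, then there is an integer $r$ with
\[
1\leq r\leq5/\rho\qquad\text{and}\qquad\sum_j\|r\alpha_j\|^2\ll K^{-2}\rho^{-3}.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil5/\rho\rceil\leq 6/\rho$. The Fej\'er kernel
\[
F(z)=\sum_{|r|<L}(1-|r|/L)e^{2\pi irz}
\]
is nonnegative, and it is at least $2L/5$ when $\|z\|\leq1/(2L)$. Hence $\E F(z)\geq2L\rho/5\geq1+L\rho/5$. The coefficients with $r\ne0$ add up to $L-1$, so $|\E e^{2\pi irz}|\geq\rho/5$ for some $r$ with $1\leq r<L$.

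Now $\E e^{2\pi irz}=\prod_j\Delta(r\alpha_j)$, where $\Delta$ is the normalized Dirichlet kernel. It satisfies
\[
|\Delta(\alpha)|\leq\frac1{4K\|\alpha\|},\qquad
|\Delta(\alpha)|\leq\exp\bigl(-c\min(1,K^2\|\alpha\|^2)\bigr)
\]
with an absolute $c>0$. The first bound gives $K\|r\alpha_j\|\leq5/(4\rho)$ for every $j$. Together with the second bound, this gives
\[
\sum_jK^2\|r\alpha_j\|^2\leq2\rho^{-2}\sum_j\min(1,K^2\|r\alpha_j\|^2)\ll\rho^{-2}\log(5/\rho)\ll\rho^{-3}.\qedhere
\]
\end{proof}

\section{Analysis of the Subfield}\label{secsub}

In this section $n=k\ell$, and $p$, $\ell$, $t$ satisfy the hypotheses of Theorem \ref{ascent}, with $A$ sufficiently large. After multiplying $t$ by a power of $p$ we may assume that
\[
t\equiv1+p^h\pmod{p^k-1}.
\]
In particular $t\equiv2\pmod{p-1}$. Since $x^t$ is planar over $\F_{p^k}$, the number $o=k/\gcd(h,k)$ is odd.

Let $H=kG$, the subgroup of $G$ of order $\ell$. We call its cosets \emph{blocks}. The subgroup $U$ generated by $H$ and $h$ has odd order $o\ell$. If $c\in\Z[G]$ is constant on blocks, then $[c]$ is a multiple of $N/(p^k-1)$, and therefore
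\begin{equation}\label{block}
t[c]=[(1+\sigma^h)c].
\end{equation}
Thus the subfield gives us solutions of $[a]+tb=0$ that can be modified locally. We will apply such modifications to a random solution.

Choose $\delta\in\Z/N\Z$ with $t\delta=2$, and put
\[
K=\lfloor10^{-9}p/\ell^3\rfloor,\qquad \kappa=K/p.
\]
Then $1/p\leq\kappa\leq10^{-9}\ell^{-3}$ and $\kappa^{-1}\ll\ell^3$. Let $\xi\in\Z[G]$ have independent entries, uniform on $\{-K,\dots,K\}$, and let
\[
w=\pi(\delta[\xi])=\xi\,\pi(\delta)\in\T^G.
\]
The law of $w$ is invariant under negation and under $\sigma$. Let $\psi$ be the odd function on $\T$ given by $\psi(0)=0$ and $\psi(y)=\{y\}-\frac12$ for $y\neq0$.

\begin{lemma}\label{basic}
Fix any value of $\xi$. Let $c\in\Z[G]$ be constant on blocks, with $\|c\|_\infty\leq2p$. Let $a^*\in\Z[G]$ satisfy $a^*\geq0$ and $[a^*]=[(1+\sigma^h)c]$. Let $y\in\T^G$ be such that each $y_i$ is within $1/p$ of $\frac12-w_i-c_i/p$. Then
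\[
\sum_i\psi(y_i)+\#\{i:\|y_i\|\leq6\kappa\}+\frac{\Sigma(a^*)}{p-1}\geq-14\kappa n .
\]
\end{lemma}

\begin{proof}
Put
\[
a=2\xi+4K\one_G+a^*,\qquad b=N/2-\delta[\xi]-[2K\one_G+c].
\]
The entries of $a$ are positive. Since $t$ is even, (\ref{block}) gives $[a]+tb=0$. Moreover
\[
\frac{\Sigma(a)}{p-1}\leq8\kappa n+\frac{\Sigma(a^*)}{p-1}.
\]

We have $\pi(b)_i=\frac12-w_i-\frac{2K}{p-1}-\tilde c_i$ and $|\tilde c_i-c_i/p|\leq\frac2{p-1}$. So $\pi(b)_i$ is within $6\kappa$ of $y_i$. It follows that $\{\pi(b)_i\}-\frac12$ is at most $\psi(y_i)+6\kappa$ when $\|y_i\|>6\kappa$. In every case it is at most $\psi(y_i)+1$. Now apply Corollary \ref{digit}.
\end{proof}

Our aim is to show that a sum of two coordinates of $w$ is often close to $0$. There are two cases.
\begin{itemize}
\item[(A)] $o\leq10^5\ell^2$.
\item[(B)] $o>10^5\ell^2$.
\end{itemize}

\subsection{Case (A)}

Here we shift whole cosets of $U$ by $\frac12$, and use the fact that $|U|$ is odd.

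\begin{lemma}\label{caseA}
In case (A) we have $\Pr(\|2w_0\|\leq12\kappa)\geq10^{-6}\ell^{-3}$.
\end{lemma}

\begin{proof}
For a coset $C$ of $U$, put
\[
\Phi_C=\sum_{i\in C}\psi(\tfrac12-w_i),\qquad\Phi_C'=\sum_{i\in C}\psi(-w_i),
\]
and let $\nu_C$ be the number of $i\in C$ with $\|2w_i\|\leq12\kappa$. If $\nu_C=0$, then $\Phi_C-\Phi_C'$ is a sum of an odd number of terms $\pm\frac12$, so $|\Phi_C-\Phi'_C|\geq\frac12$. Hence, whatever the value of $\nu_C$,
\[
\min(\Phi_C,\Phi_C')\leq\tfrac12(\Phi_C+\Phi_C')-\tfrac14+\tfrac14\nu_C .
\]

Let $Y$ be the union of the cosets with $\Phi_C'<\Phi_C$. Apply Lemma \ref{basic} with
\[
c=\tfrac{p+1}2\one_Y,\qquad a^*=(1+\sigma)\one_Y,\qquad y_i=\tfrac12-w_i-\tfrac12(\one_Y)_i .
\]
Here $\Sigma(a^*)/(p-1)\leq3\kappa n$, and $\|y_i\|\leq6\kappa$ implies $\|2w_i\|\leq12\kappa$. So
\[
\sum_C\Bigl(\tfrac12(\Phi_C+\Phi_C')-\tfrac14+\tfrac54\nu_C\Bigr)\geq-17\kappa n .
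\]
By symmetry $\E\Phi_C=\E\Phi_C'=0$. There are $n/(o\ell)$ cosets, so taking expectations gives
\[
\tfrac54\Pr(\|2w_0\|\leq12\kappa)\geq\frac1{4o\ell}-17\kappa\geq\frac1{8o\ell}.
\]
The lemma follows because $o\ell\leq10^5\ell^3$.
\end{proof}

\subsection{Case (B)}

Here we look for a coordinate just below an integer and push it across. This lowers the sum of the fractional parts by almost $1$, unless a coordinate in a neighbouring block crosses in the opposite direction.

Put $T=\lfloor p/(100\ell)\rfloor$ and $\tau=T/p$, so that $1/(200\ell)\leq\tau\leq1/(100\ell)$.

\begin{lemma}\label{caseB}
In case (B) there is $g\in U$ with $\Pr(\|w_0+w_{-g}\|\leq\tau)>1/(4\ell)$.
\end{lemma}

\begin{proof}
Suppose that there is no such $g$. Translation by $h$ arranges the blocks into $k/o$ cycles. Label each cycle $C_0,\dots,C_{o-1}$, with $C_{j+1}=C_j+h$.

Let $u$ be uniform on $\{0,\dots,p-1\}$ and independent of $\xi$. Let $c^0$ take the value $(-1)^ju$ on every block labelled $C_j$. Since $o$ is odd, $(1+\sigma^h)c^0$ equals $2u$ on the blocks labelled $C_0$ and vanishes elsewhere. Put
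\[
y^0_i=\tfrac12-w_i-c^0_i/p\in\T .
\]
Given $\xi$, each $y_i^0$ is uniform on a coset of $\frac1p\Z/\Z$. Also the law of $y^0_i$ is symmetric, so $\E\psi(y_i^0)=0$.

In each cycle form the disjoint triples $(C_{3j},C_{3j+1},C_{3j+2})$ for $0\leq j<\lfloor o/3\rfloor$. There are at least $k/4$ triples in all. Mark one index $i$ in the middle block of each triple. Call the triple \emph{good} if $y_i^0\in(-\tau,0)$ and $y^0_{i'}\notin[0,\tau]$ for every $i'$ in the two outer blocks. Let $\Gamma$ be the number of good triples.

We first bound $\E\Gamma$ from below. For $i'$ in an outer block we have $i-i'\in U$ and
\[
y^0_i+y^0_{i'}=-(w_i+w_{i'}),
\]
which does not depend on $u$. If $y_i^0\in(-\tau,0)$ and $y_{i'}^0\in[0,\tau]$, then $\|w_i+w_{i'}\|\leq\tau$. Given $\xi$, the event $y_i^0\in(-\tau,0)$ has probability between $\tau-1/p$ and $\tau$. By our supposition, a triple is therefore good with probability at least
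\[
\tau-\frac1p-2\ell\cdot\frac{\tau}{4\ell}\geq\frac\tau4 .
\]
Hence
\begin{equation}\label{lower}
\E\Gamma\geq\frac{k\tau}{16}\geq\frac n{3200\ell^2}.
\end{equation}

For the upper bound, let $c^1$ take the values $T,-T,T$ on the three blocks of each good triple, and $0$ elsewhere. Then $(1+\sigma^h)c^1\geq0$, and the sum of its entries is $2T\ell\Gamma$. Apply Lemma \ref{basic} with
\[
c=c^0+c^1,\qquad a^*=(1+\sigma^h)c,\qquad y_i=y_i^0-c_i^1/p .
\]
We have
\[
\frac{\Sigma(a^*)}{p-1}\leq\frac{2n}o+3\ell\tau\Gamma .
\]

Consider a good triple when we pass from $y^0$ to $y$. The value of $\psi$ falls by $1-\tau$ at the marked index. It rises by at most $\tau$ at each other index of the middle block, and it falls at each index of the outer blocks. So
\[
\sum_i\psi(y_i)\leq\sum_i\psi(y_i^0)-(1-\ell\tau)\Gamma .
\]

Finally, $\|y_i\|\leq6\kappa$ implies that $y_i^0$ is within $6\kappa$ of $0$, $\tau$ or $-\tau$. This has probability at most $3(12\kappa+1/p)\leq39\kappa$. Taking expectations in Lemma \ref{basic}, we obtain
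\[
(1-4\ell\tau)\,\E\Gamma\leq(2/o+53\kappa)n .
\]
Thus $\E\Gamma\leq(4/o+106\kappa)n<10^{-4}n/\ell^2$, which contradicts (\ref{lower}).
\end{proof}

\subsection{A Congruence with Small Digits}

\begin{prop}\label{short}
There are an integer $W$ with $10\leq W\ll\ell^{15}$, an even integer $D$ with $2\leq D\leq W$, a vector $\beta\in\Z[G]$ and an element $g\in G$ such that
\begin{itemize}
\item[(i)] $t[\beta]=D$ in $\Z/N\Z$,
\item[(ii)] $\|\beta\|_\infty\leq W$ and $|\Sigma(\beta)|\leq W$,
\item[(iii)] $(1+\sigma^g)\beta$ has at most $W$ nonzero entries.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{caseA} (with $g=0$) or Lemma \ref{caseB}, there are $g\in U$ and $\rho\geq10^{-6}\ell^{-3}$ such that Lemma \ref{conc} applies to
\[
w_0+w_{-g}=\sum_j\xi_j\,\pi\bigl((1+p^g)\delta\bigr)_{-j}.
\]
So for some positive integer $r\ll\ell^3$, the point $\pi(r(1+p^g)\delta)$ has a lift $\alpha\in\R[G]$ with $\|\alpha\|_2^2\ll K^{-2}\ell^9$.

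The vector $B=(p-\sigma)\alpha$ has integer entries, because $p\,\pi(c)=\sigma\pi(c)$ for every $c$. The series for $\tilde B$ telescopes to $\alpha$. Since $\pi$ is injective, $[B]=r(1+p^g)\delta$. Moreover
\[
\|B\|_1\leq\|B\|_2^2\leq(p+1)^2\|\alpha\|_2^2\ll\kappa^{-2}\ell^9\ll\ell^{15}.
\]

The order $m$ of $g$ is odd, since $g\in U$. So $\Omega=\sum_{j=0}^{m-1}(-1)^j\sigma^{jg}$ satisfies
\[
(1+\sigma^g)\Omega=2,\qquad\Sigma(\Omega)=1,\qquad\|\Omega\|_\infty=1 .
\]
Put $\beta=B\Omega$, $D=4r$ and $W=\max(10,D,\|B\|_1)$. Then $t[\beta]=2r(1+p^g)[\Omega]=D$, which is (i). Statement (ii) is immediate, and (iii) holds because $(1+\sigma^g)\beta=2B$.
\end{proof}

\section{Rounding Sums}\label{secround}

This section proves the following theorem. It makes no use of a subfield and no assumption on $n$.

\begin{theo}\label{rigid}
Let $x^t$ be planar over $\F_q$, with $t\equiv2\pmod{p-1}$. Let $W\geq10$ be an integer, and let $D$ be even with $2\leq D\leq W$. Suppose that $\beta$ and $g$ satisfy (i)--(iii) of Proposition \ref{short}. If $p\geq W^{17}$, then $t$ is a DO exponent over $\F_q$.
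\end{theo}

Put $\theta=\beta/D$. We will show that $\theta$ is the inverse of some $\sigma^i+\sigma^j$ in the group ring. Reducing (i) modulo $p-1$ gives $2\Sigma(\beta)\equiv D$. By (ii) this congruence is an equality, so
\[
\Sigma(\theta)=\tfrac12 .
\]
The entries of $\theta$ lie in $\frac1D\Z$ and have absolute value at most $W/D$.

By a \emph{half-integer} we mean an element of $\frac12+\Z$. For any other real number $z$, we write $\rd z$ for the nearest integer.

\subsection{The Rounding Inequality}

Call $x\in\R[G]$ a \emph{test vector} if
\begin{itemize}
\item $x\geq0$, $\Sigma(x)\leq2W$, and $x$ has at most $2W$ nonzero entries,
\item $Mx\in\Z[G]$ for some positive integer $M\leq8W^{12}$,
\item no entry of $\theta x$ is a half-integer.
\end{itemize}
For a test vector put $R(x)=\sum_i\rd{(\theta x)_i}$. Sums of this kind are familiar from Landau's criterion for factorial ratios \cite{La}.

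\begin{lemma}\label{round}
Every test vector satisfies $R(x)\geq\sum_i\lfloor x_i\rfloor-\frac12\Sigma(x)$.
\end{lemma}

\begin{proof}
Let $c_i=\lceil px_i/D\rceil$ and $a^0=Dc$. The entries of $a^0-px$ lie in $[0,D)$ and vanish off the support of $x$. Let $\lfloor x\rfloor$ be the vector of integer parts, and put
\[
a=a^0-(p-\sigma)\lfloor x\rfloor,\qquad b=N/2-[\beta c].
\]
Then $a\geq0$, and $[a]+tb=0$ by (i).

Let $z=\widetilde{\beta c}$, so that $\pi(b)_i=\frac12-z_i$ modulo $1$. We have $\beta c=p\theta x+\theta(a^0-px)$, and both $\theta x$ and $\theta(a^0-px)$ have entries of absolute value at most $2W^2$. Hence
\[
|z_i-(\theta x)_i|\leq\frac{6W^2}p<\frac1{MD}.
\]
On the other hand, $(\theta x)_i$ is at distance at least $1/(MD)$ from every half-integer. So $b\neq0$ and
\[
\{\pi(b)_i\}=\tfrac12-z_i+\rd{(\theta x)_i}.
\]
Since $\Sigma(z)=\Sigma(a^0)/(2(p-1))$, Corollary \ref{digit} becomes
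\[
R(x)-\sum_i\lfloor x_i\rfloor+\frac{\Sigma(a^0)}{2(p-1)}\geq0 .
\]
Now
\[
\frac{\Sigma(a^0)}{p-1}\leq\Sigma(x)+\frac{2W(D+1)}{p-1}<\Sigma(x)+\frac1M .
\]
So the number $R(x)-\sum_i\lfloor x_i\rfloor+\frac12\Sigma(x)$ exceeds $-1/(2M)$. It lies in $\frac1{2M}\Z$, and therefore it is nonnegative.
\end{proof}

Fix a prime $P$ with $W^4<P<2W^4$, and put $\eps=1/P$.

\subsection{The Entries of $\theta$}

\begin{lemma}\label{pairs}
The nonzero entries of $\theta$ consist of one entry $\frac12$ together with pairs of the form $\mu,-\mu$.
\end{lemma}

\begin{proof}
Let $s\in\eps\Z$ with $0<s<D$ and $s\notin\Z$. No $s\theta_i$ is a half-integer, since $P$ divides neither $2Ps$ nor any nonzero $\beta_i$. So $s\sigma^0$ is a test vector.

By Lemma \ref{round}, the integer $f(s)=\sum_i\rd{s\theta_i}$ is at least $\lfloor s\rfloor-s/2$. The least integer with this property is $\rd{s/2}$, so $f(s)\geq\rd{s/2}$. The same holds for $D-s$. But
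\[
f(s)+f(D-s)=\Sigma(\beta)=D/2=\rd{s/2}+\rd{(D-s)/2}.
\]
Therefore $f(s)=\rd{s/2}$.

For $\mu>0$, let $m(\mu)$ be the number of entries equal to $\mu$, minus the number equal to $-\mu$, minus a further $1$ if $\mu=\frac12$. We have shown that
\[
\sum_\mu m(\mu)\rd{s\mu}=0 .
\]
Suppose that $m$ is not identically zero, and take the largest $\mu$ with $m(\mu)\neq0$. Then $\mu\in\frac1D\Z$ and $\mu\leq W/D$. Choose $s$ as above with $\frac1{2\mu}<s\leq\frac1{2\mu}+2\eps$. Then $\rd{s\mu}=1$, while $\rd{s\mu'}=0$ for $0<\mu'\leq\mu-1/D$. This gives $m(\mu)=0$, a contradiction.
\end{proof}

Let $S$ be the support of $\theta$, let $Z\subseteq S$ be the set of $i$ for which $\theta_i$ is a half-integer, and let $\chi_i=\sgn\theta_i$. Lemma \ref{pairs} gives
\begin{equation}\label{signs}
\sum_{i\in S}\chi_i=\sum_{i\in Z}\chi_i=1 .
\end{equation}

\begin{lemma}\label{tropical}
Let $x'\in\eps^2\Z[G]$ have at most three nonzero entries, with $x'\geq0$ and $\Sigma(x')\leq3$. If $(\theta x')_i\neq0$ for all $i\in Z$, then
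\[
\sum_{i\in Z}\sgn(\theta x')_i\geq1 .
\]
\end{lemma}

\begin{proof}
Take $x=\sigma^0+\eps x'$. The entries of $\eps\theta x'$ are smaller than $1/D$ in absolute value. So $x$ is a test vector, and
\[
R(x)=\sum_{i\notin Z}\rd{\theta_i}+\sum_{i\in Z}\Bigl(\theta_i+\tfrac12\sgn(\theta x')_i\Bigr)
=\tfrac12+\tfrac12\sum_{i\in Z}\sgn(\theta x')_i
\]
by Lemma \ref{pairs}. Lemma \ref{round} shows that the integer $R(x)$ is positive.
\end{proof}

\subsection{The Support of $\theta$}

We now average Lemma \ref{tropical} over three families of vectors $x'$.

\begin{lemma}\label{coset}
We have $S=Z$, and $Z$ is a coset of a subgroup $G_0$ of $G$.
\end{lemma}

\begin{proof}
First take $x'=\sigma^j+\eps\sigma^0$. For $i\in Z$, the sign of $(\theta x')_i$ is $\chi_{i-j}$ if $i-j\in S$, and $\chi_i$ otherwise. By Lemma \ref{tropical} and (\ref{signs}),
\[
F(j):=\sum_{i\in Z,\ i-j\in S}(\chi_{i-j}-\chi_i)\geq0\qquad\text{for all } j\in G.
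\]
Using (\ref{signs}) again, $\sum_jF(j)=|Z|-|S|\leq0$. Hence $S=Z$, and $F(j)=0$ for all $j$.

Next take $x'=\sigma^j+\eps\sigma^l+\eps^2\sigma^0$. For $i\in Z$, the sign of $(\theta x')_i$ is the first nonzero number among $\chi_{i-j},\chi_{i-l},\chi_i$. Put $V_j=Z\setminus(Z+j)$. Since $F(j)=0$, Lemma \ref{tropical} says that
\[
\sum_{i\in V_j,\ i-l\in Z}(\chi_{i-l}-\chi_i)\geq0 .
\]
Summing over $l\in G$ gives
\[
|V_j|\geq|Z|\sum_{i\in V_j}\chi_i .
\]
If $j\in Z-Z$, then $|V_j|<|Z|$, so the integer $\sum_{i\in V_j}\chi_i$ is at most $0$. By (\ref{signs}), this means that $\sum_{i\in Z\cap(Z+j)}\chi_i\geq1$. Summing over $j\in Z-Z$, we get
\[
|Z-Z|\leq\sum_{j\in G}\ \sum_{i\in Z\cap(Z+j)}\chi_i=|Z| .
\]
So $Z-z=Z-Z$ for every $z\in Z$. This set is closed under subtraction, and we take it as $G_0$.
\end{proof}

\begin{lemma}\label{half}
Every nonzero entry of $\theta$ is $\pm\frac12$.
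\end{lemma}

\begin{proof}
Take $x'=\sigma^j+(1+\eps)\sigma^l$ with $j,l\in G_0$. For $i\in Z$, both $\theta_{i-j}$ and $\theta_{i-l}$ are half-integers, so $(\theta x')_i\neq0$. Sum Lemma \ref{tropical} over $j$ and $l$, and divide by $|Z|$. This gives
\[
\sum_{a,b\in Z}\sgn\bigl(\theta_a+(1+\eps)\theta_b\bigr)\geq|Z| .
\]
By Lemma \ref{pairs} we can choose $z\in Z$ with $\theta_z=\frac12$ so that the entries on $Z'=Z\setminus\{z\}$ form a symmetric multiset. We split the sum into four parts.
\begin{itemize}
\item The terms with $a,b\in Z'$ cancel by symmetry.
\item For $a=z$ and $b\in Z'$ the term is $\chi_b$, so these terms cancel too.
\item For $a\in Z'$ and $b=z$ the term is $1$ if $|\theta_a|=\frac12$, and $\chi_a$ otherwise. The terms of the second kind cancel.
\item The term with $a=b=z$ is $1$.
\end{itemize}
So the sum equals the number of $a\in Z$ with $|\theta_a|=\frac12$, and this number must be $|Z|$.
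\end{proof}

\subsection{The Signs of $\theta$}

\begin{lemma}\label{inverse}
There are $i,j\in G$ with $(1+\sigma^j)\theta=\sigma^i$.
\end{lemma}

\begin{proof}
It is enough to find $v\in G_0$ such that
\begin{equation}\label{match}
\theta_m=-\tfrac12\quad\Longrightarrow\quad\theta_{m+v}=\tfrac12 .
\end{equation}
Indeed, $(1+\sigma^{-v})\theta$ is then a nonnegative integer vector whose entries add up to $1$. Suppose that no $v$ satisfies (\ref{match}).

If $g\notin G_0$, then $\theta$ and $\sigma^g\theta$ have disjoint supports, so $|Z|\leq W$ by (iii). In that case we may replace $g$ by $0$. Thus we can assume that $g\in G_0$. Then $\varphi=(1+\sigma^g)\theta$ is supported on $Z$, has at most $W$ nonzero entries, all equal to $\pm1$, and satisfies $\Sigma(\varphi)=1$.

Since $v=-g$ fails (\ref{match}), there is $i_0$ with $\varphi_{i_0}=-1$. Let $J=\{j:\varphi_j=1\}$, which is nonempty. For each $j\in J$, the element $v=j-i_0$ fails (\ref{match}). So there is $l_j\in G_0$ with
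\[
\theta_{i_0-l_j}=\theta_{j-l_j}=-\tfrac12 .
\]
Let $\Lambda=\{l_j:j\in J\}$ and $\lambda=|\Lambda|\leq W$. The entries of $\theta\one_\Lambda$ lie in $\frac12\Z$ and have absolute value at most $\lambda/2$. The entry at $i_0$ is $-\lambda/2$, and the entry at each $j\in J$ is at most $\lambda/2-1$.

Put $\gamma=\lambda/2-\frac14$ and
\[
x=(\tfrac12-\eps\gamma)(1+\sigma^g)+\eps\one_\Lambda ,
\qquad\text{so that}\qquad
\theta x=(\tfrac12-\eps\gamma)\varphi+\eps\theta\one_\Lambda .
\]
No entry of $\theta x$ is a half-integer, because $\gamma\notin\frac12\Z$. So $x$ is a test vector.

The entry of $\theta x$ at $i_0$ is $-\frac12-\eps/4$. The entries on $J$ are at most $\frac12-3\eps/4$, and all the other entries are also less than $\frac12$. Hence $R(x)\leq-1$. But $\Sigma(x)=1+\eps/2$, so Lemma \ref{round} gives $R(x)>-1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

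By Lemma \ref{inverse} we have $(1+\sigma^j)\beta=D\sigma^i$. With (i), this gives $D(1+p^j)=Dp^it$ in $\Z/N\Z$. After replacing $t$ by $p^it$, we may write
\[
t=1+p^j+\nu\qquad\text{with}\qquad D\nu=0\ \text{ in }\Z/N\Z .
\]
It remains to show that $\nu=0$.

Suppose that $\nu\neq0$. Then every $\{\pi(\nu)_i\}$ is a nonzero multiple of $1/D$. Take $b=1$ or $b=D-1$, so that $b\nu=\nu$ or $b\nu=-\nu$, respectively. Let $v=b(1+\sigma^j)$. Then
\[
\pi(-tb)=\pi(-b\nu)-\tilde v,\qquad 0\leq\tilde v_i\leq\frac{2D}{p-1}<\frac1D .
\]
Subtracting $\tilde v$ therefore moves no coordinate across an integer, and
\[
\frac{s_p(-tb)}{p-1}=\sum_i\{\pi(-b\nu)_i\}-\frac{2b}{p-1}.
\]
Also $s_p(b)=b$. Apply Corollary \ref{digit} with $a$ the digit vector of $-tb$. It gives
\[
\sum_i\{\pi(-b\nu)_i\}\geq\frac n2+\frac b{p-1}>\frac n2 .
\]
So both $\sum_i\{\pi(\nu)_i\}$ and $\sum_i\{\pi(-\nu)_i\}$ exceed $n/2$. This is impossible, because the two sums add up to $n$. \qed

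\section{Proofs of the Main Results}\label{secproof}

\begin{proof}[Proof of Theorem \ref{ascent}]
Proposition \ref{short} gives $\beta$, $D$, $g$ and $W\ll\ell^{15}$. Since $\ell\geq3$, a sufficiently large absolute value of $A$ ensures that $p\geq\ell^A\geq W^{17}$. We also have $t\equiv2\pmod{p-1}$. So Theorem \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $n=2^a\ell_1\cdots\ell_r$, where the $\ell_i$ are odd primes, not necessarily distinct. Put $k_i=2^a\ell_1\cdots\ell_i$ for $0\leq i\leq r$. If $x^t$ is planar over $\F_{p^n}$, then it is planar over each $\F_{p^{k_i}}$.

Since $p\geq2^A>5$, Theorem \ref{BBtwo} shows that $t$ is a DO exponent over $\F_{p^{k_0}}$. Applying Theorem \ref{ascent} $r$ times shows that $t$ is a DO exponent over $\F_{p^n}$. Finally, $x^{p^i+p^j}$ is planar over $\F_{p^n}$ exactly when $n/\gcd(i-j,n)$ is odd \cite[Theorem 3.3]{CM}.
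\end{proof}

Theorem \ref{ascent} also restricts the cases that remain open.

\begin{coro}
If Conjecture PN1 fails in characteristic $p\geq5$, then the least degree $n$ in which it fails has no odd prime factor $\ell\leq p^{1/A}$.
\end{coro}

\begin{proof}
Suppose that $\ell$ is such a factor. By minimality, every planar exponent over $\F_{p^n}$ is a DO exponent over $\F_{p^{n/\ell}}$. By Theorem \ref{ascent}, it is then a DO exponent over $\F_{p^n}$, a contradiction.
\end{proof}

\begin{remark}
The proof of Theorem \ref{ascent} only requires $p\geq C\ell^{255}$ for an absolute constant $C$. We have not tried to optimize the exponent.
\end{remark}

\end{document}
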